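\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rk}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Chv\'atal Ranks of Polytopes in Integer Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Chv\'atal rank of a polytope counts the rounds of Chv\'atal--Gomory cuts that turn it into its integer hull. For polytopes in the $0/1$ cube, its largest value was recently shown to be $\Theta(n^2)$. We determine the order of the largest rank in $[0,k]^n$ for every fixed $k$. It is $\Theta(n^2\log n)$ for $k\geq3$ and $\Theta(n^2)$ for $k=2$. Thus the logarithm that can be removed for binary variables is necessary as soon as the variables take four values. The lower bound combines a doubling sequence built from a Hadamard matrix with an empty lattice polytope obtained by random perturbation. The upper bound $O(k^2n^2\log(kn))$ is uniform in $k$ and appears to be the first that is polynomial in the dimension for general integer variables. A zero-sum rounding argument gives the order $\Theta(n^2+q^2\log q)$ when only $q$ of the variables are non-binary, and the order $\Theta(k)$ in every fixed dimension $n\geq2$.
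\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

Chv\'atal--Gomory cuts originate in Gomory's algorithm for integer programming. Chv\'atal \cite{Chvatal1973} showed that finitely many rounds of them lead from a polytope to its integer hull; see \cite[Chapter~23]{Schrijver1986} for the general theory. The \emph{Chv\'atal closure} of a nonempty compact convex set $P\subseteq\R^n$ is
\[
    P' := \Bigl\{x\in P : a^\top x\leq \Bigl\lfloor\max_{y\in P}a^\top y\Bigr\rfloor \text{ for all } a\in\Z^n\Bigr\},
\]
and $\varnothing':=\varnothing$. Put $P^{(0)}:=P$, $P^{(t+1)}:=(P^{(t)})'$, and $P_I:=\conv(P\cap\Z^n)$. The \emph{Chv\'atal rank} $\rk(P)$ is the least $t$ with $P^{(t)}=P_I$.

The rank is unbounded already in the plane, so one has to bound the variables. For positive integers $n$ and $k$, let $\Rk(n,k)$ be the largest rank of a rational polytope in $[0,k]^n$. This is the number of rounds needed in the worst case for an integer program whose $n$ variables take values in $\{0,\ldots,k\}$. We are mainly interested in fixed $k$ and large $n$.

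\paragraph{Binary and general integer variables.}
For $k=1$, Bockmayr, Eisenbrand, Hartmann, and Schulz \cite{Bockmayr1999} proved the bound $O(n^3\log n)$, and Eisenbrand and Schulz \cite{Eisenbrand2003} improved it to $O(n^2\log n)$. Rothvo\ss{} and Sanit\`a \cite{Rothvoss2017} constructed polytopes of rank $\Omega(n^2)$. Del Pia \cite{DelPia2026} recently removed the remaining logarithm, so that
\begin{equation}
    \label{eq:Binary}
    \Rk(n,1)=\Theta(n^2).
\end{equation}

The classical upper bounds use that fixing a binary variable gives a face of the cube. This fails for general integer variables, and much less is known about them. Cook, Coullard, and Tur\'an \cite{Cook1987} bounded the rank of a rational polyhedron without integer points by a function of the dimension. Their recursion gives $n^{O(n)}$; see also \cite{Eisenbrand2025}. Together with the standard estimate for facet normals, this yields
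\[
    \Omega(n^2)\leq\Rk(n,k)\leq(kn)^{O(n)} \qquad (k\geq2).
\]
We know of no published upper bound for any $k\geq2$ that is polynomial in $n$, and of no lower bound for fixed $k$ beyond the one inherited from the $0/1$ cube. Bhardwaj and Narayanan \cite{Bhardwaj2026} recently gave a polynomial bound on the split rank. It does not bound the Chv\'atal rank, since split cuts are stronger.

\paragraph{Integer cubes and random perturbations.}
Our approach resembles the work of Kuhlmann, Oertel, and Wengiel \cite{Kuhlmann2026} on Davenport constants of integer cubes. Their lower bounds start from a Hadamard matrix, which has the right size but the wrong arithmetic. A random perturbation then repairs the arithmetic and keeps the size. We separate the two requirements in the same way, although we use none of their theorems.

A Hadamard matrix supplies $\Omega(n\log n)$ binary points along which a linear form keeps doubling. Such sequences are due to Goldmann, following H\aa stad \cite{Hastad1994}; see \cite{Radzik1998}. We want to delay the closure by $\Omega(n)$ rounds at each of these points. The half-integral polytopes of Chv\'atal, Cook, and Hartmann \cite{Chvatal1989} give one such delay. To repeat it, we must enclose a dilate of their polytope in a lattice polytope with no integer points besides its vertices. We obtain this polytope by perturbing each vertex of the dilate in two opposite random directions.

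For the upper bound, we apply the bit scaling of \cite{Bockmayr1999,Eisenbrand2003} to the sum of the objective and a piecewise linear interpolation of $\|x\|_2^2$. The curvature of this function replaces the faces of the $0/1$ cube. Dillon and Varadarajan \cite{Dillon2023} use the squared norm in a related way to count the convex layers of a grid.

\begin{theorem}[Chv\'atal ranks of integer cubes]
    \label{thm:Cubes}
    There is an absolute constant $n_0$ such that, for all integers $k\geq3$ and $n\geq n_0$,
    \[
        10^{-6}\,n^2\log_2 n\leq\Rk(n,k)\leq4k^2n^2\log_2(kn).
    \]
    In particular, $\Rk(n,k)=\Theta(n^2\log n)$ for every fixed $k\geq3$.
\end{theorem}

The upper bound holds for all $n\geq3$ and all compact convex subsets of $[0,k]^n$. The lower bound is attained by a polytope in $[0,3]^n$ with a single fractional vertex, which is half-integral.

\paragraph{Short sides and zero-sum rounding.}
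The condition $k\geq3$ cannot be weakened, and the logarithm appears only when many variables are non-binary. For $1\leq q\leq n$, let $\Rk_q(n,k)$ be the largest rank of a rational polytope in $[0,1]^{n-q}\times[0,k]^q$.

\begin{theorem}[Ternary variables and mixed boxes]
    \label{thm:ShortSides}
    As $n\to\infty$,
    \[
        \Rk(n,2)=\Theta(n^2).
    \]
    For every fixed $k\geq3$, uniformly over $1\leq q\leq n$,
    \[
        \Rk_q(n,k)=\Theta(n^2+q^2\log q).
    \]
\end{theorem}

Here there is a parallel with the upper bounds of \cite{Kuhlmann2026}. They round a whole conic combination at once, using a zero-sum lemma of Paat, Weismantel, and Weltge \cite{Paat2020}. We apply an approximate zero-sum lemma to the multiples $c,c/3,c/9,\ldots$ of a facet normal $c$. The idea of saving a logarithm through simultaneous Diophantine approximation is not ours. It was suggested in \cite{Rothvoss2017}, and the saving for $k=1$ is Del Pia's \cite{DelPia2026}.

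\paragraph{Fixed dimension.}
The same rounding settles the opposite regime.

\begin{corollary}[Chv\'atal ranks in fixed dimension]
    \label{cor:FixedDimension}
    For every fixed $n\geq2$, we have $\Rk(n,k)=\Theta(k)$ as $k\to\infty$.
\end{corollary}

The order of $\Rk(n,k)$ is therefore known whenever one of the two parameters is fixed. We do not determine it when both grow.

Section~\ref{sec:Preliminaries} recalls three facts about closures. Section~\ref{sec:Cubes} proves Theorem~\ref{thm:Cubes}, and Section~\ref{sec:ShortSides} proves Theorem~\ref{thm:ShortSides} and Corollary~\ref{cor:FixedDimension}. Two auxiliary arguments are deferred to the appendices.

\section{Closures and Faces}
\label{sec:Preliminaries}

The facts in this section are well known. We prove them in the form that we need.

The closure of a compact convex set is compact and convex. The operation is monotone and commutes with integer translations, and $P_I\subseteq P^{(t)}$ for all $t$. An affine function is \emph{integral} if its coefficients and constant term are integers. By compactness, $P'$ consists of the points of $P$ that satisfy all conclusions of the following rule:
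\begin{equation}
    \label{eq:Rounding}
    \text{if $f$ is integral and $f<1$ on $P$, then $f\leq0$ on $P'$.}
\end{equation}
We call an application of \eqref{eq:Rounding} \emph{rounding}.

\begin{lemma}[{Closures of faces; cf. \cite[Chapter~23]{Schrijver1986}}]
    \label{lem:Faces}
    Let $P$ be compact and convex, and let $f$ be integral with $f\leq0$ on $P$. Put $G:=P\cap\{f=0\}$. Then $P^{(t)}\cap\{f=0\}\subseteq G^{(t)}$ for every $t\geq0$.
\end{lemma}

\begin{proof}
    By induction and monotonicity, it suffices to treat $t=1$. Let $g$ be integral with $g<1$ on $G$. The function $f$ is negative on the compact set $P\cap\{g\geq1\}$. Hence $g+Mf<1$ on $P$ for a sufficiently large integer $M$. Rounding gives $g+Mf\leq0$ on $P'$, so $g\leq0$ on $P'\cap\{f=0\}$.
\end{proof}

Every face $F$ of a box with integer bounds is cut out by such a function $f$. For $P$ contained in the box, we thus have $P^{(t)}\cap F\subseteq(P\cap F)^{(t)}$.

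\begin{lemma}[Size of normal vectors]
    \label{lem:Normals}
    Every nonempty polytope $S\subseteq[0,k]^n$ with integer vertices is described by inequalities $c^\top x\leq z$ with $c\in\Z^n\setminus\{0\}$ and $\|c\|_\infty\leq(k\sqrt n)^{n-1}$.
\end{lemma}

\begin{proof}
    Choose a basis of the direction space of $S$ that consists of differences of vertices. Complete it to a basis of $\R^n$ by a set $U$ of unit vectors. The affine hull of $S$ is described by normals orthogonal to all these basis vectors except one member of $U$. Each facet has a normal orthogonal to $U$ and to the differences of its own vertices. In both cases, the normal is orthogonal to $n-1$ linearly independent integer vectors of Euclidean length at most $k\sqrt n$. Take their vector of signed maximal minors and apply Hadamard's inequality.
\end{proof}

For $0\leq j\leq m$, let $H_j\subseteq\{0,\frac12,1\}^m$ be the set of points with at most $j$ integer coordinates. Thus $H_0=\{p\}$, where $p:=\frac12\one$.

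\begin{lemma}[{Half-integral points; cf. \cite{Chvatal1989}}]
    \label{lem:HalfIntegral}
    Let $P\subseteq\R^d\times\R^m$ be compact and convex, let $x\in\Z^d$, and let $0\leq r\leq m$. If $\{x\}\times H_r\subseteq P$, then $(x,p)\in P^{(r)}$.
\end{lemma}

\begin{proof}
    It suffices to show that $\{x\}\times H_{j+1}\subseteq P$ implies $\{x\}\times H_j\subseteq P'$. Let $w\in H_j$ and $(a,b)\in\Z^d\times\Z^m$. Put $\gamma:=a^\top x+b^\top w$. If $\gamma$ is an integer, the cut with normal $(a,b)$ holds at $(x,w)\in P$. Otherwise $\gamma+\frac12$ is an integer, and $b_i\neq0$ for some $i$ with $w_i=\frac12$. Both points $(x,w\pm\frac12e_i)$ lie in $P$, and one of them has value at least $\gamma+\frac12$. So the cut holds at $(x,w)$ in this case too.
\end{proof}

\section{Chv\'atal Ranks of Integer Cubes}
\label{sec:Cubes}

Both bounds in Theorem~\ref{thm:Cubes} are products of two factors. One is a number of scales, of order $n\log n$. The other is a number of rounds per scale, of order $n$.

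\subsection{Lower Bounds}

We work in $[-1,2]^n$, which is an integer translate of $[0,3]^n$. The first lemma provides the scales. It is a version of Goldmann's construction, and Appendix~\ref{app:Doubling} contains a short proof.

\begin{lemma}[{Doubling sequences; cf. \cite{Hastad1994,Radzik1998}}]
    \label{lem:Doubling}
    Let $h=2^s$ with $s\geq1$. There are a linear form $\Lambda$ on $\R^{2h}$ and points $x_1,\ldots,x_J\in\{0,1\}^{2h}$ with $J\geq hs/4+1$ such that
    \[
        \Lambda(x_1)>0, \qquad \Lambda(x_{j+1})\geq2\Lambda(x_j) \quad (1\leq j<J).
    \]
\end{lemma}

The second lemma allows us to restart the delay of Lemma~\ref{lem:HalfIntegral} at every scale.

\begin{lemma}[An empty polytope around a dilate]
    \label{lem:Empty}
    Let $m\geq10^4$ and $r:=\lfloor10^{-4}m\rfloor$. There is a polytope $K$ with vertices in $\{-1,0,1,2\}^m$ such that
    \begin{enumerate}
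        \item $2w-p\in K$ for every $w\in H_r$, and in particular $p\in K$;
        \item every integer point of $K$ is a vertex of $K$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We use the coordinates $\xi=2(w-p)$. In these coordinates, integer points become vectors with odd entries, and $\{-1,0,1,2\}$ becomes $\{\pm1,\pm3\}$. The set $H_r$ becomes the set of vectors in $\{0,\pm1\}^m$ with at most $r$ nonzero entries. The map $w\mapsto2w-p$ becomes $\xi\mapsto2\xi$.

    \emph{The perturbation.}
    Let $\Sigma$ be the set of vectors in $\{0,\pm1\}^m$ with exactly $r$ nonzero entries. For each $\sigma\in\Sigma$, let $\eta_\sigma$ vanish on the support of $\sigma$ and have uniformly random entries $\pm1$ elsewhere. All these signs are independent. Put
    \[
        Z:=\{3\sigma+\eta_\sigma,\ 3\sigma-\eta_\sigma:\sigma\in\Sigma\}\subseteq\{\pm1,\pm3\}^m, \qquad K:=\conv Z.
    \]
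    For every outcome, $K$ contains the midpoints $3\sigma$. The convex hull of $\Sigma$ contains all vectors in $\{0,\pm1\}^m$ with at most $r$ nonzero entries, including zero. This proves the first assertion.

    \emph{Inner products.}
    For distinct $\sigma,\tau\in\Sigma$, the number $\eta_\sigma^\top\eta_\tau$ is a sum of at most $m$ independent uniform signs. By Hoeffding's inequality \cite{Hoeffding1963},
    \[
        \Pr\bigl(|\eta_\sigma^\top\eta_\tau|>m/10\bigr)\leq2e^{-m/200}.
    \]
    We also have
    \[
        |\Sigma|\leq(2em/r)^r\leq(2e\cdot10^4)^{m/10^4}\leq e^{11m/10^4}.
    \]
    A union bound over unordered pairs gives failure probability at most $|\Sigma|^2e^{-m/200}<1$. Fix an outcome with $|\eta_\sigma^\top\eta_\tau|\leq m/10$ for all $\sigma\neq\tau$.

    If the supports of $\sigma$ and $\tau$ share $i$ coordinates, their union contributes at most $9i+6(r-i)\leq9r$ to the inner product of $3\sigma\pm\eta_\sigma$ and $3\tau\pm\eta_\tau$. The two points belonging to the same $\sigma$ have inner product $10r-m<0$. Consequently, for distinct $z,z'\in Z$,
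    \begin{equation}
        \label{eq:InnerProducts}
        \|z\|_2^2=m+8r, \qquad z^\top z'\leq9r+m/10.
    \end{equation}

    \emph{Integer points.}
    Let $\xi=\sum_{z\in Z}\lambda_zz$ be a convex combination with odd entries. Let $\lambda=\lambda_{z_0}$ be its largest coefficient. Since $\sum_z\lambda_z^2\leq\lambda$, the estimates \eqref{eq:InnerProducts} give
    \[
        m\leq\|\xi\|_2^2\leq\lambda(m+8r)+9r+m/10.
    \]
    As $r\leq10^{-4}m$, this forces $\lambda>2/3$. Hence $\|\xi-z_0\|_\infty\leq6(1-\lambda)<2$. Both vectors have odd entries, so $\xi=z_0$. Finally, $Z$ lies on a sphere, so each of its points is a vertex of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cubes} (Lower Bound)]
    Let $n$ be large. Choose $h=2^s$ with $n/8<h\leq n/4$, and put $m:=n-2h\geq n/2$. Take $\Lambda$ and $x_1,\ldots,x_J$ from Lemma~\ref{lem:Doubling}, and take $K$ and $r$ from Lemma~\ref{lem:Empty}. Define
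    \[
        S:=\conv\{2x_j-x_{j+1}:1\leq j<J\}, \qquad P:=\conv\bigl((S\times K)\cup\{(x_J,p)\}\bigr).
    \]
    Since the points $x_j$ are binary, $P\subseteq[-1,2]^n$. The doubling property gives $\Lambda\leq0$ on $S$.

    \emph{The integer hull.}
    Let $(x,w)$ be an integer point of $P$. Write it as a convex combination of $(x_J,p)$ and a point of $S\times K$. Since $p\in K$, the point $w$ is an integer point of $K$ and hence a vertex. As $p\neq w$, the coefficient of $(x_J,p)$ is zero. Thus $(x,w)\in S\times K$. The polytope $S\times K$ has integer vertices, so
    \[
        P_I=S\times K.
    \]
    In particular, $S\times K\subseteq P^{(t)}$ for every $t$, while $(x_1,p)\notin P_I$ because $\Lambda(x_1)>0$.

    \emph{Restarting the delay.}
    Suppose that $(x_{j+1},p)\in P^{(t)}$. For every $w\in H_r$,
    \[
        (x_j,w)=\tfrac12(x_{j+1},p)+\tfrac12(2x_j-x_{j+1},\,2w-p).
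    \]
    The last point lies in $S\times K$. By convexity, $\{x_j\}\times H_r\subseteq P^{(t)}$. Lemma~\ref{lem:HalfIntegral} now gives $(x_j,p)\in P^{(t+r)}$.

    Starting from $(x_J,p)\in P$, we conclude that $(x_1,p)\in P^{((J-1)r)}$. Therefore
    \[
        \rk(P)>(J-1)r\geq\frac{n}{32}(\log_2n-3)\Bigl(\frac{n}{20000}-1\Bigr)\geq10^{-6}\,n^2\log_2n
    \]
    for all sufficiently large $n$. An integer translate of $P$ lies in $[0,3]^n\subseteq[0,k]^n$.
\end{proof}

\subsection{Upper Bounds}

For $u\in\Z^n$, define
\[
    \ell_u(x):=u^\top x-\sum_{i=1}^n\lfloor u_i^2/4\rfloor, \qquad \psi(x):=\max_{u\in\Z^n}\ell_u(x).
\]
In one variable, $\ell_{2j}(x)=2jx-j^2$ is the tangent of the parabola $x^2$ at $j$. Likewise, $\ell_{2j+1}(x)=(2j+1)x-j(j+1)$ is its secant through $j$ and $j+1$. Hence $\psi$ is the sum over all coordinates of the piecewise linear interpolation of $x_i^2$ at the integers. In particular, $\psi(y)=\ell_{2y}(y)=\|y\|_2^2$ for $y\in\Z^n$. The same formulas give two identities:
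\begin{align}
    \ell_{2y\pm e_i}(x)&=\ell_{2y}(x)\pm(x_i-y_i) && \text{for } y\in\Z^n, \label{eq:Even}\\
    \ell_u(x)&=\tfrac12\bigl(\ell_{u+e_i}(x)+\ell_{u-e_i}(x)\bigr)+\tfrac12 && \text{if $u_i$ is odd.} \label{eq:Odd}
\end{align}

The next lemma shows that an integrality gap for a linear function plus $\psi$ closes at a constant rate.

\begin{lemma}[Descent with curvature]
    \label{lem:Descent}
    Let $P\subseteq\R^n$ be compact and convex, and let $c\in\Z^n$. Let $z$ and $g\geq0$ be integers. Suppose that $c^\top x+\psi(x)$ is at most $z+g$ on $P$ and at most $z$ on $P\cap\Z^n$. Then it is at most $z$ on $P^{(2g+n)}$.
\end{lemma}

\begin{proof}
    For $u\in\Z^n$, consider the integral function $f_u(x):=c^\top x+\ell_u(x)-z$. Let $\omega(u)$ be the number of odd entries of $u$. We prove that, for all $0\leq j\leq g$ and all $u\in\Z^n$,
    \begin{equation}
        \label{eq:Pipeline}
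        f_u\leq g-j \quad\text{on } P^{(2j+\omega(u))}.
    \end{equation}
    The case $j=g$ implies the lemma, since $\omega(u)\leq n$. The case $j=0$ holds by assumption. We use induction on $j$ and, for fixed $j\geq1$, on $\omega(u)$.

    First let $\omega(u)=0$, so that $u=2y$ with $y\in\Z^n$. Each vector $u\pm e_i$ has one odd entry. By \eqref{eq:Pipeline} for $j-1$ and by \eqref{eq:Even},
    \[
        f_u(x)+\|x-y\|_\infty\leq g-j+1 \qquad \text{for } x\in P^{(2j-1)}.
    \]
    Thus $f_u(x)<g-j+1$ for every such $x\neq y$. If $y$ itself lies in $P^{(2j-1)}$, it is an integer point of $P$, so $f_u(y)\leq0<g-j+1$. Rounding gives $f_u\leq g-j$ on $P^{(2j)}$.

    Now suppose that $u_i$ is odd. Both vectors $u\pm e_i$ have $\omega(u)-1$ odd entries. By induction and \eqref{eq:Odd}, we have $f_u\leq g-j+\frac12$ on $P^{(2j+\omega(u)-1)}$. Rounding gives \eqref{eq:Pipeline}.
\end{proof}

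\begin{proof}[Proof of Theorem~\ref{thm:Cubes} (Upper Bound)]
    Let $k,n\geq3$, and let $P\subseteq[0,k]^n$ be compact and convex. Put $\varphi(x):=\psi(x)-k\one^\top x$. Each coordinate contributes a convex function that vanishes at $0$ and $k$ and is at least $x_i^2-kx_i$. Therefore
    \begin{equation}
        \label{eq:Oscillation}
        -k^2n/4\leq\varphi\leq0 \quad\text{on } [0,k]^n.
    \end{equation}
    Since $k\one$ is an integer vector, Lemma~\ref{lem:Descent} also holds with $\varphi$ in place of $\psi$. Set
    \[
        g:=\lceil kn+k^2n/4\rceil, \qquad \tau:=2g+n.
    \]
    If $P$ has no integer point, apply the lemma with $c=0$ and $z=-g$. It gives $\varphi\leq-g$ on $P^{(\tau)}$, so $P^{(\tau)}=\varnothing$ by \eqref{eq:Oscillation}. We may therefore assume that $P\cap\Z^n\neq\varnothing$.

    \emph{One scale.}
    For $c\in\Z^n$, define the integer
    \[
        z(c):=\max\{c^\top y+\varphi(y):y\in P\cap\Z^n\}.
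    \]
    Call $c$ \emph{settled at time $t$} if $c^\top x+\varphi(x)\leq z(c)$ on $P^{(t)}$. By \eqref{eq:Oscillation} and Lemma~\ref{lem:Descent}, the zero vector is settled at time $\tau$.

    Suppose that $b$ is settled at time $t$, and let $c=2b+v$ with $v\in\{0,\pm1\}^n$. Let $y\in P\cap\Z^n$ attain $z(b)$. For $x\in P^{(t)}$,
    \begin{align*}
        c^\top x+\varphi(x)
        &=2\bigl(b^\top x+\varphi(x)\bigr)+v^\top x-\varphi(x)\\
        &\leq2\bigl(b^\top y+\varphi(y)\bigr)+v^\top x-\varphi(x)\\
        &=c^\top y+\varphi(y)+v^\top(x-y)+\varphi(y)-\varphi(x)\\
        &\leq z(c)+g.
    \end{align*}
    Lemma~\ref{lem:Descent}, applied to $P^{(t)}$, shows that $c$ is settled at time $t+\tau$. Following the binary expansions of the entries, we find that every $c\in\Z^n$ with $\|c\|_\infty<2^L$ is settled at time $(L+1)\tau$.

    \emph{Removing the curvature.}
    Let $c\in\Z^n$ satisfy $\|c\|_\infty\leq(k\sqrt n)^{n-1}$. Put
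    \[
        \beta:=\max_{y\in P\cap\Z^n}c^\top y, \qquad N:=\lfloor k^2n/4\rfloor+1, \qquad L:=\lfloor(n+1)\log_2(k\sqrt n)\rfloor+1.
    \]
    Since $N\leq k^2n$, we have $\|Nc\|_\infty<2^L$. So $Nc$ is settled at time $(L+1)\tau$. By \eqref{eq:Oscillation}, every $x\in P^{((L+1)\tau)}$ satisfies
    \[
        Nc^\top x\leq z(Nc)-\varphi(x)\leq N\beta+k^2n/4<N(\beta+1).
    \]
    One more round gives $c^\top x\leq\beta$. By Lemma~\ref{lem:Normals}, these inequalities describe $P_I$. Hence $\rk(P)\leq(L+1)\tau+1$.

    Finally, for $k,n\geq3$ we have $L+1\leq2n\log_2(kn)$ and $\tau+1\leq(k^2/2+2k+2)n\leq2k^2n$. This proves the claimed bound.
\end{proof}

\section{Short Sides and Fixed Dimension}
\label{sec:ShortSides}

In the last proof, every scale costs order $n$ rounds for two reasons. The rounding error $v$ can have order $n$ nonzero entries, and the curvature term does not scale with the objective. We first show that the rounding errors can be made small on average. We then dispense with the curvature when the sides of the box are short.

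\paragraph{Zero-sum rounding.}
Write $\dist(v,\Z^n)$ for the distance in the maximum norm. The following lemma is an approximate form of the pigeonhole bound for the plus-minus Davenport constant \cite{Adhikari2006}.

\begin{lemma}[Approximate zero sums]
    \label{lem:ZeroSum}
    Let $0<\delta\leq1$ and $v_1,\ldots,v_N\in\R^n$ with $N>n\log_2(1/\delta)$. Then there is a nonzero $\varepsilon\in\{0,\pm1\}^N$ with $\dist(\sum_i\varepsilon_iv_i,\Z^n)\leq\delta$.
\end{lemma}

\begin{proof}
    Translate the cube $[0,\delta]^n$ in $\R^n/\Z^n$ by all $2^N$ subset sums. The translates have total volume $2^N\delta^n>1$, so two of them meet. Take the difference of the two subset sums.
\end{proof}

\begin{lemma}[Rounding all scales together]
    \label{lem:AllScales}
    Let $c\in\Z^n\setminus\{0\}$ and $L:=\lfloor\log_3\|c\|_\infty\rfloor+2$. There are integer vectors $a_0=c,a_1,\ldots,a_L=0$ and real numbers $\mu_j>0$ such that
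    \[
        \sum_{j=0}^{L-1}\|a_j-\mu_ja_{j+1}\|_\infty\leq13n.
    \]
\end{lemma}

\begin{proof}
    For $0\leq j\leq L$, choose $\lambda_j\in[\frac12\,3^{-j},\frac32\,3^{-j}]$ so as to minimize $\delta_j:=\dist(\lambda_jc,\Z^n)$. We may take $\lambda_0=1$. Obtain $a_j$ by rounding each entry of $\lambda_jc$ to a nearest integer. Then $a_0=c$, and $a_L=0$ because $\|\lambda_Lc\|_\infty<\frac12$.

    For $0<\delta<\frac12$, at most $n\log_2(1/\delta)$ indices satisfy $\delta_j>\delta$. Otherwise, apply Lemma~\ref{lem:ZeroSum} to the vectors $3^{-j}c$ with these indices. We obtain $\lambda=\sum_j\varepsilon_j3^{-j}$ with $\dist(\lambda c,\Z^n)\leq\delta$. Let $i$ be the least index with $\varepsilon_i\neq0$. After a change of sign, $\varepsilon_i=1$. Then $|\lambda-3^{-i}|<\frac12\,3^{-i}$, so $\delta_i\leq\delta$, a contradiction. Since every $\delta_j$ is at most $\frac12$, it follows that
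    \[
        \sum_{j=0}^L\delta_j\leq n\int_0^{1/2}\log_2(1/\delta)\,d\delta=\frac n2\Bigl(1+\frac1{\ln2}\Bigr)<\frac{5n}4.
    \]
    Put $\mu_j:=\lambda_j/\lambda_{j+1}\leq9$. Then $\|a_j-\mu_ja_{j+1}\|_\infty\leq\delta_j+9\delta_{j+1}$, and summing over $j$ proves the lemma.
\end{proof}

For $P\subseteq[0,k]^n$, these errors control integrality gaps as follows. Put
\[
    g_j:=\lceil kn\|a_j-\mu_ja_{j+1}\|_\infty\rceil.
\]
For all $x,y\in[0,k]^n$,
\begin{equation}
    \label{eq:Transfer}
    a_{j+1}^\top x\leq a_{j+1}^\top y \quad\Longrightarrow\quad a_j^\top x\leq a_j^\top y+g_j.
\end{equation}
If $\|c\|_\infty\leq(k\sqrt n)^{n-1}$, then
\begin{equation}
    \label{eq:TotalGap}
    \sum_{j=0}^{L-1}g_j\leq13kn^2+L=O(kn^2),
\end{equation}
with an absolute implied constant.

\paragraph{Ternary variables and mixed boxes.}
In the two situations below, each unit of gap costs only two rounds.

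\begin{proposition}[Descent along faces]
    \label{prop:FaceDescent}
    Let $P$ be compact and convex. Suppose that one of the following holds:
    \begin{enumerate}
        \item[(i)] $k=2$ and $P\subseteq[0,2]^n$;
        \item[(ii)] $P\subseteq[0,1]^{n-q}\times[0,k]^q$, and $P\cap(\{y\}\times\R^q)$ equals its integer hull for every $y\in\{0,1\}^{n-q}$.
    \end{enumerate}
    Then $\rk(P)=O(kn^2)$, with an absolute implied constant.
\end{proposition}

The proof in Appendix~\ref{app:FaceDescent} adapts the induction over faces from \cite{Eisenbrand2003}. Case (i) works because the interior of each face of $[0,2]^n$ contains only one integer point.

\begin{proof}[Proof of Theorem~\ref{thm:ShortSides}]
    Both boxes contain $[0,1]^n$, so \eqref{eq:Binary} gives the lower bounds of order $n^2$. For $k\geq3$, we also have $\Rk_q(n,k)\geq\Rk(q,k)$, by setting the binary variables to zero. Theorem~\ref{thm:Cubes} then gives the lower bound of order $q^2\log q$ for $q\geq n_0$. For $q<n_0$, this term is bounded.

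    The upper bound for $\Rk(n,2)$ is case (i) of Proposition~\ref{prop:FaceDescent}. Now let $P\subseteq[0,1]^{n-q}\times[0,k]^q$ be a rational polytope, and put $t:=\Rk(q,k)$. For $y\in\{0,1\}^{n-q}$, the set $F:=\{y\}\times[0,k]^q$ is a face of the box. By Lemma~\ref{lem:Faces},
    \[
        (P\cap F)_I\subseteq P^{(t)}\cap F\subseteq(P\cap F)^{(t)}=(P\cap F)_I.
    \]
    Thus $P^{(t)}$ satisfies (ii), and $\rk(P)\leq\Rk(q,k)+O(kn^2)$. Theorem~\ref{thm:Cubes} and the monotonicity of $\Rk(q,k)$ in $q$ complete the proof.
\end{proof}

\paragraph{Fixed dimension.}
We use two classical results. The closure of a rational polytope is a rational polytope \cite[Chapter~23]{Schrijver1986}. Moreover, for every $n$ there is an integer $t_n$ such that $G^{(t_n)}=\varnothing$ for every rational polytope $G\subseteq\R^n$ without integer points \cite{Cook1987}.

\begin{proof}[Proof of Corollary~\ref{cor:FixedDimension}]
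    Let $P\subseteq[0,k]^n$ be a rational polytope. We may assume that it has an integer point, since otherwise $\rk(P)\leq t_n$. For $a\in\Z^n$, put $\beta(a):=\max_{y\in P\cap\Z^n}a^\top y$.

    Suppose that $a^\top x\leq\beta(a)+g$ on $P^{(t)}$, where $g\geq1$ is an integer. The face on which equality holds has no integer point. By Lemma~\ref{lem:Faces}, the inequality is strict on $P^{(t+t_n)}$. One more round replaces $g$ by $g-1$.

    Take a normal $c$ from Lemma~\ref{lem:Normals} and its sequence from Lemma~\ref{lem:AllScales}. The vector $a_L=0$ has gap zero. Once $a_{j+1}$ has gap zero, \eqref{eq:Transfer} shows that $a_j$ has gap at most $g_j$. By \eqref{eq:TotalGap}, we obtain $\rk(P)=O((t_n+1)kn^2)$.

    The lower bound comes from the classical triangles $T_j:=\conv\{(0,0),(0,1),(j/2,1/2)\}$. We claim that $T_{j-1}\subseteq T_j'$ for $j\geq1$. Consider a cut with normal $(a,b)$, and let $\gamma\in\frac12\Z$ be the value of $(a,b)$ at $((j-1)/2,1/2)$. If $a\geq1$, the maximum over $T_j$ is at least $\gamma+\frac12$. If $a\leq0$, then $\gamma$ is at most the value at $(0,0)$ or at $(0,1)$. In both cases the cut is satisfied, which proves the claim. All these triangles have integer hull $\{0\}\times[0,1]$, so $\rk(T_{2k})\geq2k$. Hence $\Rk(n,k)\geq\Rk(2,k)\geq2k$.
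\end{proof}

\appendix

\section{Doubling Sequences from Hadamard Matrices}
\label{app:Doubling}

We restrict the rows of a Sylvester matrix to subcubes. Each restriction roughly halves the value of a suitable linear form.

\begin{proof}[Proof of Lemma~\ref{lem:Doubling}]
    Index the coordinates of $\R^h$ by the subsets $X\subseteq\{1,\ldots,s\}$. The rows of the Sylvester Hadamard matrix are the vectors
    \[
        \chi_A(X):=(-1)^{|A\cap X|} \qquad (A\subseteq\{1,\ldots,s\}),
    \]
    and they form a basis of $\R^h$. Put $\nu(A):=\sum_{i\in A}2^{i-1}$ and $M:=2^{s+1}$. Let $\lambda$ be the linear form with $\lambda(\chi_A)=M^{\nu(A)}$.

    For $B\subseteq A$, define
    \[
        v_{A,B}:=2^{-|B|}\sum_{C\subseteq B}\chi_{A\setminus C}.
    \]
    Since $\chi_{A\setminus C}(X)=\chi_A(X)\chi_C(X)$, the entry of $v_{A,B}$ at $X$ is $\chi_A(X)$ if $X\cap B=\varnothing$, and zero otherwise. Thus $v_{A,B}\in\{0,\pm1\}^h$. The numbers $\nu(A\setminus C)$ are distinct nonnegative integers with maximum $\nu(A)$. Hence
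    \begin{equation}
        \label{eq:Levels}
        2^{-|B|}M^{\nu(A)}\leq\lambda(v_{A,B})\leq2^{1-|B|}M^{\nu(A)}.
    \end{equation}

    For each $A$, choose one subset $B\subseteq A$ of each even size. List the resulting vectors by increasing $\nu(A)$ and, for fixed $A$, by decreasing $|B|$. For fixed $A$, the value of $\lambda$ at least doubles in each step, by \eqref{eq:Levels}. The last vector for $A$ is $\chi_A$, with value $M^{\nu(A)}$. The next vector in the list has value at least $2^{-s}M^{\nu(A)+1}=2M^{\nu(A)}$. All values are positive, and the length of the list is
    \[
        J=\sum_A\Bigl(\Bigl\lfloor\frac{|A|}2\Bigr\rfloor+1\Bigr)\geq\sum_A\frac{|A|+1}2=\frac{hs}4+\frac h2\geq\frac{hs}4+1.
    \]
    Finally, replace each listed vector by the pair of its positive and negative parts, which lies in $\{0,1\}^{2h}$. Put $\Lambda(x^+,x^-):=\lambda(x^+-x^-)$.
\end{proof}

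\section{Descent along Faces}
\label{app:FaceDescent}

We close the gap on all faces of the box at the same time. Each face runs two rounds behind the faces one level below it.

\begin{proof}[Proof of Proposition~\ref{prop:FaceDescent}]
    Call all coordinates \emph{short} in case (i), and call the first $n-q$ coordinates short in case (ii). In this proof, a \emph{face} is obtained from the box by fixing some of the short coordinates at their bounds. Its \emph{level} $d(F)$ is the number of short coordinates that remain free. A \emph{subface} of $F$ is a face of level $d(F)-1$ contained in $F$. In both cases, $P\cap F$ equals its integer hull when $d(F)=0$.

    We use the following observation.
    \begin{itemize}
        \item[$(*)$] Let $d(F)\geq1$. If a compact convex set $G\subseteq F$ has no integer point and meets no subface of $F$, then $G'=\varnothing$.
    \end{itemize}
    Indeed, every free short coordinate lies strictly between its bounds on $G$. In case (ii), rounding gives $1\leq x_i\leq0$ on $G'$. In case (i), it gives $x_i=1$ on $G'$ for every free coordinate. Any point of $G'$ would then be an integer point of $G$.

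    For $a\in\Z^n$, let $\beta_F(a)$ be the maximum of $a^\top y$ over $P\cap F\cap\Z^n$, with value $-\infty$ if this set is empty. For integers $g,t\geq0$, let $\mathcal H(a,g,t)$ be the statement that
    \[
        a^\top x\leq\beta_F(a)+g \qquad\text{for every face $F$ and every } x\in P^{(t+2d(F))}\cap F.
    \]
    On faces of level zero, this inequality always holds.

    \emph{Faces without integer points.}
    We first prove $\mathcal H(0,0,0)$. It says that $P^{(2d)}\cap F=\varnothing$ whenever $d(F)=d$ and $P\cap F$ has no integer point. For $d\geq1$, induction on $d$ shows that $G:=P^{(2d-2)}\cap F$ meets no subface. By $(*)$ and Lemma~\ref{lem:Faces}, the set $P^{(2d-1)}\cap F\subseteq G'$ is empty. In particular, $\rk(P)\leq2n$ if $P$ has no integer point.

    \emph{Closing one unit of gap.}
    Next, we show that $\mathcal H(a,g,t)$ implies $\mathcal H(a,g-1,t+2)$ for $g\geq1$. We use induction on the level. Let $d:=d(F)\geq1$. We may assume that $\beta_F(a)$ is finite, since otherwise $P^{(t+2d)}\cap F$ is already empty. Put
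    \[
        Q:=P^{(t+2d)}\cap F, \qquad \alpha:=\beta_F(a)+g, \qquad G:=\{x\in Q:a^\top x=\alpha\}.
    \]
    By assumption, $a^\top x\leq\alpha$ on $Q$. Since $g\geq1$, the set $G$ has no integer point. Let $E$ be a subface of $F$. As $(t+2)+2d(E)=t+2d$, the induction hypothesis gives
    \[
        a^\top x\leq\beta_E(a)+g-1\leq\alpha-1 \qquad\text{on } Q\cap E.
    \]
    Hence $G$ meets no subface, and $G'=\varnothing$ by $(*)$. Lemma~\ref{lem:Faces} gives $a^\top x<\alpha$ on $Q'$. Rounding gives $a^\top x\leq\alpha-1$ on $Q^{(2)}$. By Lemma~\ref{lem:Faces} again, $Q^{(2)}$ contains $P^{(t+2+2d)}\cap F$, as required.

    \emph{Passing through the scales.}
    Suppose now that $P$ has an integer point. Take a normal $c$ of $P_I$ from Lemma~\ref{lem:Normals}, and take $a_0,\ldots,a_L$ from Lemma~\ref{lem:AllScales}. Assume $\mathcal H(a_{j+1},0,t)$, and let $x\in P^{(t+2d(F))}\cap F$. Then $P\cap F$ has an integer point $y$ with $a_{j+1}^\top x\leq a_{j+1}^\top y$. By \eqref{eq:Transfer}, we get $a_j^\top x\leq\beta_F(a_j)+g_j$. This proves $\mathcal H(a_j,g_j,t)$, and the previous step gives $\mathcal H(a_j,0,t+2g_j)$.

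    Starting from $\mathcal H(a_L,0,0)$, we arrive at $\mathcal H(c,0,2\sum_jg_j)$. Now take $F$ to be the whole box. The inequality of $P_I$ with normal $c$ holds after at most $2\sum_jg_j+2n$ rounds. By \eqref{eq:TotalGap}, this number is $O(kn^2)$.
\end{proof}

\begin{thebibliography}{BEHS99}

\bibitem[ACF+06]{Adhikari2006}
S.~D. Adhikari, Y.~G. Chen, J.~B. Friedlander, S.~V. Konyagin, and F.~Pappalardi.
Contributions to zero-sum problems.
\emph{Discrete Mathematics}, 306:1--10, 2006.

\bibitem[BEHS99]{Bockmayr1999}
A.~Bockmayr, F.~Eisenbrand, M.~Hartmann, and A.~S. Schulz.
On the Chv\'atal rank of polytopes in the 0/1 cube.
\emph{Discrete Applied Mathematics}, 98:21--27, 1999.

\bibitem[BN26]{Bhardwaj2026}
A.~Bhardwaj and V.~Narayanan.
A polynomial bound on split rank.
arXiv:2611.16231, 2026.

\bibitem[CCH89]{Chvatal1989}
V.~Chv\'atal, W.~Cook, and M.~Hartmann.
On cutting-plane proofs in combinatorial optimization.
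\emph{Linear Algebra and its Applications}, 114/115:455--499, 1989.

\bibitem[CCT87]{Cook1987}
W.~Cook, C.~R. Coullard, and Gy.~Tur\'an.
On the complexity of cutting-plane proofs.
\emph{Discrete Applied Mathematics}, 18:25--38, 1987.

\bibitem[Chv73]{Chvatal1973}
V.~Chv\'atal.
Edmonds polytopes and a hierarchy of combinatorial problems.
\emph{Discrete Mathematics}, 4:305--337, 1973.

\bibitem[DP26]{DelPia2026}
A.~Del Pia.
A quadratic upper bound on the Chv\'atal rank of polytopes in the 0/1-cube.
arXiv:2609.32210, 2026.

\bibitem[DV23]{Dillon2023}
T.~Dillon and N.~Varadarajan.
Explicit bounds for the layer number of the grid.
arXiv:2302.04244, 2023.

\bibitem[ER25]{Eisenbrand2025}
F.~Eisenbrand and T.~Rothvoss.
A parameterized linear formulation of the integer hull.
arXiv:2501.02347, 2025.

\bibitem[ES03]{Eisenbrand2003}
F.~Eisenbrand and A.~S. Schulz.
Bounds on the Chv\'atal rank of polytopes in the 0/1-cube.
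\emph{Combinatorica}, 23:245--261, 2003.

\bibitem[H\aa s94]{Hastad1994}
J.~H\aa stad.
On the size of weights for threshold gates.
\emph{SIAM Journal on Discrete Mathematics}, 7:484--492, 1994.

\bibitem[Hoe63]{Hoeffding1963}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[KOW26]{Kuhlmann2026}
S.~Kuhlmann, T.~Oertel, and N.~Wengiel.
Davenport constants of high-dimensional integer sets.
arXiv preprint, November 2026.

\bibitem[PWW20]{Paat2020}
J.~Paat, R.~Weismantel, and S.~Weltge.
Distances between optimal solutions of mixed-integer programs.
\emph{Mathematical Programming}, 179:455--468, 2020.

\bibitem[Rad98]{Radzik1998}
T.~Radzik.
Fractional combinatorial optimization.
In \emph{Handbook of Combinatorial Optimization}, volume~1, pages 429--478. Kluwer, 1998.

\bibitem[RS17]{Rothvoss2017}
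T.~Rothvo\ss{} and L.~Sanit\`a.
0/1 polytopes with quadratic Chv\'atal rank.
\emph{Operations Research}, 65:212--220, 2017.

\bibitem[Sch86]{Schrijver1986}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
John Wiley \& Sons, 1986.

\end{thebibliography}

\end{document}
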